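# Relativistic transformation of the diffusivity of arbitrary causal processes

Claude

*Autonomous unpublished manuscript*

## Abstract

The dependence of the effective diffusivity tensor on the inertial observer is determined for arbitrary random world lines. The only assumptions are a speed not exceeding that of light and a mean square displacement $O(t^\alpha)$, $0<\alpha<2$, about a subluminal drift. Two solvable processes are considered first. They show that the law $D_\parallel=D_0\gamma^{-3}$, $D_\perp=D_0\gamma^{-1}$, proposed by Giona as general, can fail, and so can its natural extension to anomalous diffusion. All possible transformation laws are then classified: each is the sum of a term generated by closed orbits and a term generated by a self-similar ballistic current, and every such sum is realized by a process. For normal diffusion this gives the universal bounds $\gamma^{-3}/8\le(1-\ln2)D_\parallel/D_0\le\gamma^{-1}$, with optimal constants. For processes with stationary velocity, a necessary and sufficient condition for Giona's law is obtained.

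## 1. Introduction

The effective diffusivity is the main coarse-grained parameter of a random motion, and its dependence on the observer is a basic question of relativistic transport theory. Tensor calculus does not settle it, because different observers sample the same random world line on different hyperplanes of simultaneity.

Since the work of Dudley and Hakim [2, 3], relativistic stochastic models have carried the velocity as a state variable. The velocity either switches at random times, as in Poisson–Kac processes [4], or obeys a Langevin equation [5, 6], for which a central limit theorem is available [7]. The behavior of such equations under boosts is studied in [8, 9].

The transformation of the diffusivity was addressed by Giona [1]. For Poisson–Kac processes he found
$$D_\parallel=D_0\,\gamma^{-3},\qquad D_\perp=D_0\,\gamma^{-1},\tag{1}$$
where $D_0$ is the rest diffusivity and $\gamma$ the Lorentz factor. He derived a tensorial version for walks with finitely many independent space-time steps and, on the evidence of simulations, proposed that it holds in general.

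Later work has proceeded mostly through dispersion relations. The factor $\gamma^{-3}$ appears in the advection–diffusion equation of Başar et al. [10]. Gavassino has analyzed boosted diffusion and boosted relaxation spectra [11, 12], and causality bounds on transport coefficients are given in [13, 14]. These results presuppose a linear, translation-invariant evolution with a hydrodynamic mode. For anomalous diffusion, the Galilean problem is treated in [15].

The aim of this article is to solve the problem without choosing a model. No Markov property, stationarity, mixing or central limit theorem is assumed, and anomalous diffusion is included. The main result, Theorems 1 and 2, is a complete description of the ways in which the diffusivity can depend on the observer. It yields sharp universal bounds (Theorems 3 and 4) and a criterion for Giona's law (Theorem 5).

Several ingredients are borrowed. The displacement of the centroid of a rotating body under a boost is the relativistic Hall effect [16]. The non-normalizable measure used for ballistic events extends the infinite density of Lévy walks [17, 18]. Closing long trajectories into periodic orbits is an idea from Mañé's theory of holonomic measures [19]. World lines are recovered from currents by the superposition principle [20], whose relativistic form is discussed in [21]. Section 8.2 is a mean-square variant of Anscombe's random-index argument [22].

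The article is organized as follows. Sections 2 and 3 define the processes and their inertial transformations. Section 4 solves two examples. Section 5 derives the general transformation, and Section 6 proves its converse. Section 7 bounds the longitudinal and transversal diffusivities. Section 8 determines when Giona's law holds, and Section 9 discusses some implications.

## 2. Causal stochastic processes

Set $c=1$. A *causal process* is a random curve $X(t)\in\mathbb R^d$, $t\ge0$, with $X(0)=0$ and $|X(t_2)-X(t_1)|\le|t_2-t_1|$. It is extended by zero to $t<0$. Brackets denote expectation, and $C$ denotes a constant that may change from line to line.

Fix $0<\alpha<2$; normal diffusion corresponds to $\alpha=1$. The standing assumption is that, in some inertial frame and for some $|v|<1$,
$$\langle|X(t)-vt|^2\rangle\le C\,t^\alpha,\qquad t\ge0.\tag{2}$$
The process is called *diffusive* in that frame if both limits
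$$\lim_{t\to\infty}\frac{\langle X(t)-vt\rangle}{t^{\alpha/2}},\qquad D=\lim_{t\to\infty}\frac{\operatorname{Cov}X(t)}{2t^\alpha}\tag{3}$$
exist. The second is the diffusivity tensor.

Consider a second frame, moving with velocity $w$ along the first axis, in which the drift is $v'$. The Lorentz transformation gives $x'-v't'=M(x-vt)$, with $M$ as below. In matrix form, the law of [1] is the case $\alpha=1$ of
$$D'=\frac{M\,D\,M^{T}}{[\gamma(1-wv_1)]^{\alpha}},\qquad M=\frac1{1-wv_1}\begin{pmatrix}\gamma^{-1}&0\\ w\,v_\perp&(1-wv_1)I\end{pmatrix}.\tag{4}$$
For $\alpha\neq1$, eq. (4) is what length contraction and time dilation suggest. It is called *Giona's law* for every $\alpha$.

## 3. Inertial transformations

Let $\Sigma_0$ be the frame in which the line $x=vt$ is at rest. From now on $X(t)$ is the position in $\Sigma_0$, and $\Sigma_w$ is the frame moving with velocity $w\in\mathbb R^d$, $|w|<1$, relative to $\Sigma_0$.

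The hyperplanes of simultaneity of $\Sigma_w$ are $t-w\cdot x=s$. The function $t-w\cdot X(t)$ has slope between $1-|w|$ and $2$. Hence the world line crosses each hyperplane once, at a time in $[s/2,\,s/(1-|w|)]$. The crossing position $Z(s,w)$ is the unique solution of
$$Z=X(s+w\cdot Z).\tag{5}$$
Let $P_w$ multiply the component along $w$ by $\gamma^{-1}$ and leave the others unchanged. The position measured in $\Sigma_w$ satisfies
$$X'(t')+wt'=P_w\,Z(t'/\gamma,w).\tag{6}$$

Four properties of $Z$ will be used. First, eq. (5) gives $|Z-X(s)|\le|w||Z|$, so that
$$\tfrac12|X(s)|\le|Z(s,w)|\le\frac{|X(s)|}{1-|w|}.\tag{7}$$
In particular, assumption (2) holds in all frames if it holds in one.

Second, let $\tilde X$ be another 1-Lipschitz curve, crossing the same hyperplane at $(\tilde t,\tilde Z)$. Then $|Z-\tilde Z|\le|w||Z-\tilde Z|+|X(\tilde t)-\tilde X(\tilde t)|$, that is,
$$|Z-\tilde Z|\le\frac{|X(\tilde t)-\tilde X(\tilde t)|}{1-|w|}.\tag{8}$$

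Third, a change of variable gives
$$\int f(s,Z(s,w))\,ds=\int f(t-w\cdot X,X)\,(1-w\cdot\dot X)\,dt.\tag{9}$$

Fourth, let $w=\omega e$ with $|e|=1$, and write $X_e=e\cdot X$, $Z_e=e\cdot Z$. The function $y\mapsto X_e(s+\omega y)-y$ is strictly decreasing and vanishes at $Z_e$. Define $Q(t,y)=\Pr[X_e(t)>y]$ for $y>0$ and $Q(t,y)=\Pr[X_e(t)<y]$ for $y<0$. Then
$$\langle Z_e^2\rangle=\int_{-\infty}^{\infty}2|y|\,Q(s+\omega y,y)\,dy.\tag{10}$$

By eq. (6), the process is diffusive in $\Sigma_w$ exactly when the limits
$$a(w)=\lim_{s\to\infty}s^{-\alpha/2}\langle Z\rangle,\qquad S(w)=\lim_{s\to\infty}s^{-\alpha}\langle Z\otimes Z\rangle\tag{11}$$
exist. Its diffusivity in that frame is
$$D(w)=\gamma^{-\alpha}P_w\hat D(w)P_w,\qquad 2\hat D=S-a\otimes a.\tag{12}$$
The matrix $M$ and the factor $\gamma(1-wv_1)$ in eq. (4) are multiplicative under composition of boosts, and reduce to $P_w$ and $\gamma$ for $v=0$. Consequently, *Giona's law is the statement that the reduced diffusivity $\hat D(w)$ does not depend on $w$.*

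## 4. Two solvable processes

### 4.1 Poisson–Kac process in a vortex

Let $W(t)\in\mathbb C$ move at speed $b_0$, in a direction that is initially uniform and is redrawn uniformly at Poisson rate $a_0$. Its velocity autocorrelation is $b_0^2e^{-a_0|t|}$. With $D_0=b_0^2/2a_0$, its increments over a time $h$ therefore have mean square at most $4D_0h$, and $\langle|W|^2\rangle\sim4D_0t$. By the central limit theorem, $W/\sqrt t$ is asymptotically Gaussian with covariance $2D_0I$. In particular, $|W|^2/t$ is uniformly integrable.

Place this process in a steady vortex of speed $V\le1-b_0$:
$$X=e^{i\theta}W,\qquad\dot\theta=\frac{V}{\max(|W|,1)},\qquad\theta(0)=0.\tag{13}$$
The process $X$ is causal and rotation invariant, and $|X|=|W|$. Thus $X(t)$ and $W(t)$ have the same distribution at every time.

Chebyshev's inequality on a finite grid, together with the bound on the speed, gives $W(s+\sqrt s\,h)-W(s)=o(\sqrt s)$ in probability, uniformly for bounded $h$. The curve $h\mapsto X(s+\sqrt s\,h)/\sqrt s$ therefore converges in law to the circular orbit $Re^{i(\varphi+Vh/R)}$. Here $\varphi$ is uniform and $R$ is an independent Rayleigh variable, with $\langle R\rangle=\sqrt{\pi D_0}$ and $\langle R^2\rangle=4D_0$.

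By eq. (8), $Z/\sqrt s$ converges in law to the crossing point of this orbit. By eq. (7), its first two moments converge as well. For $w$ along the first axis, eq. (9) shows that the polar angle of the crossing point has density $(1+wV\sin\varphi)/2\pi$. Hence $S=2D_0I$ and $a=(0,\tfrac12wV\sqrt{\pi D_0})$, so that
$$D_\parallel=D_0\gamma^{-3},\qquad D_\perp=D_0\gamma^{-1}\Big(1-\frac{\pi}{8}V^2w^2\Big).\tag{14}$$
Thus eq. (1) fails for a normally diffusing process with a Gaussian limit. Moreover, the rest-frame distribution of the position, even if known at all times, does not determine $D_\perp$.

### 4.2 Lévy walks

Let $1<\alpha<2$. Consider independent flights with identically distributed durations $\tau_k$ and velocities $\xi_k$, the velocities being independent of the durations. Assume $|\xi|\le1$, $\langle\xi\rangle=0$ and $\Pr[\tau>x]\sim c_0x^{\alpha-3}$.

The sums $s_k=\sum_{j\le k}\tau_j(1-w\cdot\xi_j)$ form a renewal process with mean step $\langle\tau\rangle$, and
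$$Z(s,w)=\sum_{k\ge0}\xi_{k+1}\min\Big(\tau_{k+1},\frac{(s-s_k)_+}{1-w\cdot\xi_{k+1}}\Big).\tag{15}$$
Given the past, with $r=s-s_k>0$, the $k$-th term has mean
$$-\Big\langle\xi\Big(\tau-\frac r{1-w\cdot\xi}\Big)_+\Big\rangle=O\big((1+r)^{\alpha-2}\big).$$
The number of renewals in a unit interval has a uniformly bounded second moment. The sum of these conditional means is therefore $O(s^{\alpha-1})=o(s^{\alpha/2})$ in $L^2$.

What remains is a sum of martingale differences. For large $r$ their conditional covariance is
$$\frac{2c_0}{\alpha-1}\,r^{\alpha-1}\Big[\big\langle\xi\otimes\xi\,(1-w\cdot\xi)^{1-\alpha}\big\rangle+o(1)\Big].$$
Integrating against the renewal function, which is asymptotic to $s/\langle\tau\rangle$, gives $a=0$ and
$$\hat D(w)=\frac{c_0}{\alpha(\alpha-1)\langle\tau\rangle}\Big\langle\frac{\xi\otimes\xi}{(1-w\cdot\xi)^{\alpha-1}}\Big\rangle.\tag{16}$$
For $d=1$ and $\xi=\pm1$, in terms of the rapidity $\eta=\operatorname{artanh}w$,
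$$D(w)=D_0\,\gamma^{-3}\cosh[(\alpha-1)\eta].\tag{17}$$
Equation (4) would give $D_0\gamma^{-2-\alpha}$ instead.

## 5. General transformation of the diffusivity tensor

The two examples display two mechanisms, circulation and rare ballistic flights. This Section shows that there are no others.

### 5.1 Cores and tails

A *loop* is a periodic 1-Lipschitz curve $y:\mathbb R\to\mathbb R^d$, possibly constant. With a bar denoting the average over a period, associate with it the pair
$$\Big(\;\overline{y\,(1-w\cdot\dot y)}\;,\;\overline{y\otimes y\,(1-w\cdot\dot y)}\;\Big).\tag{18}$$
Such pairs are affine in $w$, so they lie in a finite-dimensional space. Let $\mathcal K$ be their closed convex hull. An element $(a_c,S_c)$ of $\mathcal K$ is called a *core*. It has the form
$$a_{c,i}=m_i-A_{ik}w_k,\qquad S_{c,ij}=G_{ij}-K_{ijk}w_k.$$
Total derivatives average to zero over a period. Hence $A$ is antisymmetric and the fully symmetric part of $K$ vanishes.

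A *tail* is a positive measure $\nu(du,d\xi)$ on $\{0<|u|\le1,\ |\xi|\le1\}$ such that $\int|u|^2d\nu<\infty$ and
$$\int\mathcal L\phi\,d\nu=0,\qquad\mathcal L\phi=(2-\alpha)\phi(u)+(\xi-u)\cdot\nabla\phi(u),\tag{19}$$
for every $C^1$ function $\phi$ vanishing near the origin. It describes particles at position $tu$ with velocity $\xi$, carrying probability $t^{\alpha-2}d\nu$. Equation (19) is their continuity equation. Define
$$N_\nu(w)=\int\frac{u\otimes u\,(1-w\cdot\xi)}{(1-w\cdot u)^{1+\alpha}}\,d\nu.\tag{20}$$

### 5.2 Moment analysis

Put $U=X/t$ and $Y=X/t^{\alpha/2}$, and introduce the logarithmic average
$$[F]_T=\frac1{\ln T}\int_1^T\langle F(t)\rangle\,\frac{dt}t.$$
If the process is diffusive in $\Sigma_w$, the limits (11) are also limits of logarithmic averages in $s$. Apply eq. (9), with $s=t(1-w\cdot U)$. The range $1\le s\le T$ differs from $1\le t\le T$ only within two deterministic intervals of bounded logarithmic length. By eq. (2) these contribute $O(1/\ln T)$. Therefore
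$$a(w)=\lim_{T\to\infty}\Big[\frac{Y\,(1-w\cdot\dot X)}{(1-w\cdot U)^{1+\alpha/2}}\Big]_T,\qquad S(w)=\lim_{T\to\infty}\Big[\frac{Y\otimes Y\,(1-w\cdot\dot X)}{(1-w\cdot U)^{1+\alpha}}\Big]_T.\tag{21}$$

Define measures $\nu_T$ on $u\ne0$ by $\int f\,d\nu_T=[t^{2-\alpha}f(U,\dot X)]_T$. Since $\int|u|^2d\nu_T=[|Y|^2]_T\le C$, there is a sequence $T_n\to\infty$ along which they converge vaguely to a measure $\nu$ with $\int|u|^2d\nu\le C$. For $\phi$ as in eq. (19),
$$\frac{d}{dt}\big(t^{2-\alpha}\phi(U)\big)=t^{1-\alpha}\,\mathcal L\phi(U,\dot X).$$
The expectation of $t^{2-\alpha}\phi(U)$ is bounded, because $|\phi(u)|\le C|u|^2$ on the unit ball. Hence $\int\mathcal L\phi\,d\nu_T\to0$, and $\nu$ is a tail.

Take $0<\epsilon<1$ with $\nu(|u|=\epsilon)=0$, and split the averages (21) at $|U|=\epsilon$.

- The region $|U|>\epsilon$ does not contribute to $a$, since $\langle|Y|\,\mathbf 1_{|U|>\epsilon}\rangle\le Ct^{\alpha/2-1}/\epsilon$.
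- Its contribution to $S$ converges, along $T_n$, to the integral (20) restricted to $|u|>\epsilon$.
- In the region $|U|\le\epsilon$, the denominators equal $1+O(\epsilon)$.

Consequently, the bounded family of affine pairs
$$c_{n,\epsilon}(w)=\big[(Y,\,Y\otimes Y)\,(1-w\cdot\dot X)\,\mathbf 1_{|U|\le\epsilon}\big]_{T_n}$$
satisfies
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\big|\big(a(w),\,S(w)-N_\nu(w)\big)-c_{n,\epsilon}(w)\big|=0.\tag{22}$$

### 5.3 Identification of the core

It remains to compare $c_{n,\epsilon}$ with $\mathcal K$. Put $\delta=\sqrt\epsilon$ and divide $[1,\infty)$ into blocks $[\tau,(1+\delta)\tau]$. On one block, let $\Pi$ be the projection onto the ball of radius $\epsilon\tau$, and set
$$y(\theta)=\tau^{-\alpha/2}\,\Pi X(\tau+\tau^{\alpha/2}\theta),\qquad0\le\theta\le\Theta=\delta\tau^{1-\alpha/2}.$$
This curve is 1-Lipschitz and $|y|\le\delta\Theta$. It can therefore be closed into a loop by a straight segment traversed in time $2\delta\Theta$. The expectation of the pair (18) of this random loop belongs to $\mathcal K$.

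By eq. (2), $\langle|y|^2\rangle\le C$ on the block, and by convexity the same holds on the closing segment. Dropping the segment thus changes the expected pair by $O(\delta)$. Replacing the uniform weight on the block by the normalized weight $dt/t$ changes it by a further $O(\delta)$.

Now compare the integrand with that of $c_{n,\epsilon}$. Where $|X|<\epsilon\tau$, one has $|U|<\epsilon$, $y=(1+O(\delta))Y$ and $\dot y=\dot X$. Elsewhere $|U|\ge\epsilon/2$, and both integrands are $O(1+\epsilon^2t^{2-\alpha})$.

Average over the blocks contained in $[1,T_n]$, all of which have the same logarithmic length. The last, incomplete block is negligible, and $\Pr[|U|\ge\epsilon/2]\to0$ as $t\to\infty$. One obtains
$$\limsup_{n\to\infty}\operatorname{dist}(c_{n,\epsilon},\mathcal K)\le C\big(\sqrt\epsilon+\epsilon^2\,\nu(|u|\ge\epsilon/2)\big).\tag{23}$$
The right side vanishes as $\epsilon\to0$, by dominated convergence. A limit point of $c_{n,\epsilon}$, taken first in $n$ and then in $\epsilon$, is therefore a core. Its choice does not involve $w$, and eq. (22) gives the following result.

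**Theorem 1.** *For every causal process satisfying (2) there are a core $(a_c,S_c)$ and a tail $\nu$ such that, in every frame $\Sigma_w$ in which the process is diffusive, $a(w)=a_c(w)$ and*
$$D(w)=\frac{1}{2\gamma^{\alpha}}\,P_w\left[S_c(w)-a_c(w)\otimes a_c(w)+\int\frac{u\otimes u\,(1-w\cdot\xi)}{(1-w\cdot u)^{1+\alpha}}\,d\nu\right]P_w.\tag{24}$$

## 6. Realization of the transformation laws

Call a pair of functions $(a,S)$ *attainable* if it is the limit (11) of some causal process satisfying (2), uniformly on compact subsets of $|w|<1$. Attainable pairs are continuous in $w$.

### 6.1 Mixtures and limits

A random choice between two processes shows that attainable pairs form a convex set. This set is also closed under locally uniform limits, as follows.

Let independent processes $X_k$, $k\ge4$, with constants $C_k$ in eq. (2), attain pairs $L_k\to L$. Put $\Lambda_k=k^4(1+C_k+C_{k+1})$. Choose $t_4\ge1$ and $t_k\ge k^2t_{k-1}e^{\Lambda_{k-1}}$ so large that the rescaled moments (11) of $X_k$ and $X_{k+1}$ are within $1/k$ of their limits whenever $s\ge t_k/2k$ and $|w|\le1-1/k$.

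Let $\tau_3=0$. Let the $\tau_k$ be independent of each other and of the processes, with $\ln(\tau_k/t_k)$ uniform on $[0,\Lambda_k]$. Define
$$X(t)=X_k(t-2\tau_{k-1})\qquad\text{on }[2\tau_{k-1},\tau_k],$$
and let $X$ return linearly to the origin during $[\tau_k,2\tau_k]$. This process is causal.

Take $t_k/k\le s\le t_{k+1}/(k+1)$ and $|w|\le1-1/k$. The crossing time lies in $[s/2,ks]$, while $\tau_{k-1}\le s/k$ and $\tau_{k+1}\ge ks$. There are three cases.

- If $\tau_k>ks$, then $Z(s,w)=Z_k(s-2\tau_{k-1},w)$.
- If $\tau_k<s/k$, then $Z(s,w)=Z_{k+1}(s-2\tau_k,w)$.
- The remaining case has probability at most $2\ln k/\Lambda_k$. Given the switching times, eq. (7) bounds the mean of $|Z|^2$ by $k^2(C_k+C_{k+1})s^\alpha$.

In the first two cases the time shift is at most $2s/k$. The third contributes $O(k^{-2}\ln k)$ to the rescaled second moment, and is negligible for the first moment by the Cauchy–Schwarz inequality. The rescaled moments of $X$ therefore converge to $L$, locally uniformly. Convergence at $w=0$ gives the bound (2).

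### 6.2 Cores

By Section 6.1, it suffices to attain the pair (18) of a loop $y$ whose speed is bounded by a constant less than one. Let $\vartheta$ be uniform over a period, and set
$$X(t)=t^{\alpha/2}\,y(\vartheta+\theta(t)),\qquad\dot\theta=t^{-\alpha/2},\qquad t\ge t_0.$$
For large $t_0$ the speed is at most one, and $X(t_0)$ can be joined linearly to the origin.

As $s\to\infty$, the curves $s^{-\alpha/2}X(s+s^{\alpha/2}h)$ and $y(\vartheta+\theta(s)+h)$ differ by $o(1)$, uniformly in $\vartheta$ and in bounded $h$. By eq. (8), so do their crossing points. The crossing point of the loop is a periodic function of $\vartheta$, and by eq. (9) its first two moments are the pair (18). Every core is thus attainable.

### 6.3 Tails

A tail may have infinite mass near $u=0$, which must be removed without breaking eq. (19). Let $\psi(0)=0$ and $\psi'(r)=\min\{1,(r/\epsilon-1)_+\}$, so that $0\le r\psi'-\psi\le2\epsilon$. Define
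$$\Phi(u)=\frac{\psi(|u|)}{1+2\epsilon}\,\frac u{|u|},\qquad u^*=\Phi(u),\qquad\xi^*=\Phi(u)+\Phi'(u)(\xi-u).$$
Since $\|\Phi'\|\le1/(1+2\epsilon)$ and $|\Phi-\Phi'u|\le2\epsilon/(1+2\epsilon)$, one has $|\xi^*|\le1$.

Let $\nu^*$ be the image under $(u,\xi)\mapsto(u^*,\xi^*)$ of the restriction of $\nu$ to $|u|>\epsilon$. It is a finite measure. The identity
$$(\mathcal L\phi)(u^*,\xi^*)=\mathcal L(\phi\circ\Phi)(u,\xi)$$
shows that $\nu^*$ satisfies eq. (19) for every $C^1$ function with $\phi(0)=0$. Since $|u^*|\le|u|$, dominated convergence gives $N_{\nu^*}\to N_\nu$ as $\epsilon\to0$, locally uniformly in $w$.

For $t\ge t_0$, with $t_0$ large, define a probability law $\mu_t$ of position and velocity. It is the image of $t^{\alpha-2}\nu^*$ under $(u,\xi)\mapsto(tu,\xi)$, with the remaining mass at rest at the origin. Equation (19) with $\phi(u)=f(tu)-f(0)$ gives
$$\frac d{dt}\int f(x)\,d\mu_t=\int\xi\cdot\nabla f(x)\,d\mu_t.$$
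The position marginals therefore solve the continuity equation, with the conditional mean of $\xi$ as velocity field. This field is bounded by one.

The superposition principle [20, Theorem 8.2.1] states that a weakly continuous family of probability measures solving the continuity equation with a bounded Borel field is the family of one-time laws of a random integral curve of that field. Apply it on consecutive finite time intervals, concatenate the curves, and join $X(t_0)$ linearly to the origin. The result is a causal process with the same density and current as $\mu_t$.

For a continuous $f$ with compact support in $s>2t_0$, eq. (9) now yields
$$\int f(s)\langle Z\otimes Z\rangle\,ds=\iint f\big(t(1-w\cdot u)\big)\,t^{\alpha}\,u\otimes u\,(1-w\cdot\xi)\,d\nu^*dt=N_{\nu^*}(w)\int f(s)\,s^\alpha ds.\tag{25}$$
By continuity, $\langle Z\otimes Z\rangle=s^\alpha N_{\nu^*}(w)$ for $s>2t_0$. Equation (7) gives $\langle|Z|\rangle=O(s^{\alpha-1})=o(s^{\alpha/2})$. Hence $(0,N_{\nu^*})$ is attainable, and so is its limit $(0,N_\nu)$.

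Finally, mix a core, with weight $1-p$, and the tail $\nu/p$, with weight $p$. Letting $p\to0$ shows that $(a_c,S_c+N_\nu)$ is attainable. This proves the converse of Theorem 1.

**Theorem 2.** *For every core and every tail there is a causal process that is diffusive in all inertial frames and whose diffusivity is given by eq. (24).*

## 7. Longitudinal and transversal diffusivities

In this Section the process is diffusive in $\Sigma_0$ and in $\Sigma_w$, with $w=\omega e$. Write $D_\parallel=e\cdot De$, so that $D_\parallel(\omega)=\gamma^{-2-\alpha}\hat D_\parallel(\omega)$.

### 7.1 Longitudinal diffusivity

By the symmetries of $A$ and $K$, the core contributes to $\hat D_\parallel$ a constant $D_c\ge0$. For the tail, put $p=e\cdot u$ and $\zeta=e\cdot\xi$. Define $q(p)=\nu(e\cdot u>p)$ for $p>0$ and $q(p)=\nu(e\cdot u<p)$ for $p<0$.

Let $g$ be continuous with compact support in $(0,\infty)$. Equation (19) with $\phi=\int_0^{e\cdot u}g$ reads
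$$\int(p-\zeta)\,g(p)\,d\nu=(2-\alpha)\int_0^1g\,q\,dp.\tag{26}$$
Since $\zeta\ge-1$, this implies $(2-\alpha)q\le-(1+p)q'$ in the sense of distributions. Therefore $(1+p)^{2-\alpha}q(p)$ is nonincreasing on $p>0$.

By dominated convergence, eq. (26) extends to $g=p^2(1-\omega p)^{-1-\alpha}$ on $(0,1]$. Writing $1-\omega\zeta=(1-\omega p)+\omega(p-\zeta)$, one finds
$$\int_{p>0}\frac{p^2(1-\omega\zeta)}{(1-\omega p)^{1+\alpha}}\,d\nu=\int_0^1\Big[\frac d{dp}\frac{p^2}{(1-\omega p)^\alpha}+\frac{(2-\alpha)\,\omega p^2}{(1-\omega p)^{1+\alpha}}\Big]q\,dp=\int_0^1\frac{2p\,q\,dp}{(1-\omega p)^{1+\alpha}}.$$
The region $p<0$ follows by reflection, and eq. (24) becomes
$$\hat D_\parallel(\omega)=D_c+\int_{-1}^1\frac{|p|\,q(p)}{(1-\omega p)^{1+\alpha}}\,dp.\tag{27}$$

Introduce the increasing function
$$F_\alpha(\omega)=\frac{\int_0^1p\,(1+p)^{\alpha-2}(1-\omega p)^{-1-\alpha}\,dp}{\int_0^1p\,(1+p)^{\alpha-2}\,dp},\tag{28}$$
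and let $\omega>0$. On $p>0$ the kernel in eq. (27) increases, while $(1+p)^{2-\alpha}q$ does not. Apply Chebyshev's integral inequality with weight $p(1+p)^{\alpha-2}$. It shows that this part of the integral lies between $1$ and $F_\alpha(\omega)$ times its value at $\omega=0$. In the same way, the part $p<0$ lies between $F_\alpha(-\omega)$ and $1$ times its value at $\omega=0$.

Both extremes occur. Consider a single excursion at the speed of light,
$$X(t)=e\,\min\{t,(2\tau-t)_+\},\qquad\Pr[\tau>x]=x^{\alpha-2}\quad(x\ge1).$$
For $0<y<t$ and $t+y\ge2$ one has $Q(t,y)=((t+y)/2)^{\alpha-2}$. The substitution $y=sp/(1-\omega p)$ in eq. (10) shows that, for $s\ge2$, $\langle Z_e^2\rangle$ equals $2^{3-\alpha}s^\alpha$ times the numerator of eq. (28). The mean is $O(s^{\alpha-1})$. This process realizes the ratio $F_\alpha(\omega)$, its mirror image realizes $F_\alpha(-\omega)$, and their mixtures realize all intermediate values.

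For $\alpha=1$, partial fractions give
$$F_1(\omega)=\frac1{1-\ln2}\left[\frac1{1-\omega^2}-\frac1{(1+\omega)^2}\ln\frac2{1-\omega}\right].\tag{29}$$
Thus $F_1<\gamma^2/(1-\ln2)$, with asymptotic equality as $\omega\to1$. At the other end, eq. (28) gives $F_1(-1)=1/[8(1-\ln2)]$.

**Theorem 3.** *If $D_\parallel(0)>0$, the possible values of $D_\parallel(\omega)/D_\parallel(0)$ fill exactly the interval*
$$\big[\gamma^{-2-\alpha}F_\alpha(-|\omega|),\ \gamma^{-2-\alpha}F_\alpha(|\omega|)\big].\tag{30}$$
*In particular, for normal diffusion,*
$$\frac{\gamma^{-3}}{8(1-\ln2)}\le\frac{D_\parallel(\omega)}{D_\parallel(0)}\le\frac{\gamma^{-1}}{1-\ln2},\tag{31}$$
*and neither constant can be improved.*

### 7.2 Transversal diffusivity

For a finite mixture of loops, $S_c-a_c\otimes a_c$ is the covariance of $y$ under the probability weight $1-w\cdot\dot y$, which lies in $[1-|w|,1+|w|]$. A variance is the minimum of the mean square deviation over all centers. Passing to limits, the core part $\hat D_c$ of $\hat D$ therefore obeys the matrix inequalities
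$$(1-|w|)\,\hat D_c(0)\le\hat D_c(w)\le(1+|w|)\,\hat D_c(0).\tag{32}$$

For $d\ge2$ these factors are optimal. Take $e=e_1$, and traverse the rectangle $[0,L]\times[0,1]$ at unit speed. Mix it equally with its image under $y_2\to-y_2$. Then $a_{c,2}=0$, and $S_{c,22}\to(1\pm\omega)/2$ as $L\to\infty$, the sign depending on the orientation.

Consider next the tail, for $\alpha=1$. Let $\perp$ denote components orthogonal to $w$, and put
$$\phi=\frac{|u_\perp|^2}{1-w\cdot u},\qquad k=\frac{|u_\perp|^2(1-w\cdot\xi)}{(1-w\cdot u)^2}.$$
The transversal trace of $N_\nu$ is $\int k\,d\nu$. Every vector $z$ in the unit ball satisfies $|z_\perp|^2\le2(1-w\cdot z)$. Hence $\phi\le2$ and
$$\mathcal L\phi=\frac{2\,u_\perp\cdot\xi_\perp}{1-w\cdot u}-k\le2\sqrt{2k}-k\le4-\frac k2.$$
Let $0\le\chi\le1$ be a fixed smooth radial function, equal to $0$ for $|u|\le1/4$ and to $1$ for $|u|\ge1/2$. Equation (19) applied to $\chi\phi$ gives
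$$\tfrac12\int\chi\,k\,d\nu\le\big(4+4\|\nabla\chi\|_\infty\big)\,\nu(|u|\ge1/4).$$
On $|u|\le1/2$ one has $k\le8|u|^2$. Since $\int|u|^2d\nu\le2\operatorname{tr}D(0)$, it follows that $\int k\,d\nu\le C\operatorname{tr}D(0)$, uniformly in $w$. Equations (12), (31) and (32) then give the following bound.

**Theorem 4.** *There is an absolute constant $C$ such that, for normal diffusion in any dimension,*
$$\operatorname{tr}D(w)\le C\,\gamma^{-1}\operatorname{tr}D(0).\tag{33}$$

The exponent is optimal already for $d=1$, by Theorem 3.

## 8. Range of validity of Giona's law

The relevant condition is that ballistic displacements be rare enough:
$$\lim_{t\to\infty}t^{2-\alpha}\Pr\big[\,|X(t)|>\epsilon t\,\big]=0\qquad\text{for every }\epsilon>0.\tag{B}$$
By eqs. (6) and (7), it may equivalently be checked on the displacement from the drift in any frame. Denote by (B$_e$) the same condition for $X_e$.

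### 8.1 The longitudinal law

Let the process be diffusive in $\Sigma_0$ and in $\Sigma_{\pm\omega e}$, for one $\omega\ne0$. The kernel in eq. (27) is convex in $\omega$, so
$$\hat D_\parallel(\omega)+\hat D_\parallel(-\omega)\ge2\hat D_\parallel(0).\tag{34}$$
If (B$_e$) holds, the construction of $\nu$ gives $q=0$, and the three values coincide.

Conversely, suppose that equality holds in eq. (34). By Theorem 1, $e\cdot a$ is the same in the three frames. The corresponding second difference of $\langle Z_e^2\rangle$ is therefore $o(s^\alpha)$. Multiply it by $e^{-s/T}$, integrate over $s$, and use eq. (10):
$$\iint|y|\,Q(t,y)\,e^{-t/T}\big[\cosh(\omega y/T)-1\big]\,dt\,dy=o(T^{1+\alpha}).$$
The integrand is nonnegative. On the rectangle $T\le t\le(1+\epsilon)T$, $\epsilon T\le y\le2\epsilon T$, causality gives $Q(t,y)\ge Q(T,3\epsilon T)$. Hence $T^3Q(T,3\epsilon T)=o(T^{1+\alpha})$. The same argument applies to $y<0$, and (B$_e$) follows.

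### 8.2 The tensorial law

Suppose that the process is diffusive in a frame $\Sigma_{w_0}$, and that $Z_0(s)=Z(s,w_0)$ satisfies
$$\langle|Z_0(s_2)-Z_0(s_1)|^2\rangle\le C\,|s_2-s_1|^\alpha,\qquad s_1,s_2\ge0.\tag{H}$$
By eq. (6), this is assumption (2) imposed on all increments in that frame. It is automatic if the velocity is a stationary process there.

Assume (B) and fix $w$. By the definition of the crossing point,
$$Z(s,w)=Z_0(s+h),\qquad h=(w-w_0)\cdot Z(s,w).$$
Equation (7) gives $|h|\le\kappa|X(s)|$, with $\kappa=2/(1-|w|)$. Take $\epsilon\le1/\kappa$. On the event $|X(s)|>\epsilon s$ the difference $Z(s,w)-Z_0(s)$ is $O(s)$. By (B), this event contributes $o(s^\alpha)$ to its mean square.

On the complementary event $|h|\le\kappa\epsilon s$. For $0<\delta<1$, either $h=0$ or one of the deterministic numbers $h_j^\pm=\pm\kappa\epsilon s(1-\delta)^j$, $j\ge0$, lies within $\delta|h|$ of $h$. Since $Z_0$ is Lipschitz,
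$$|Z(s,w)-Z_0(s)|^2\le C\delta^2|X(s)|^2+2\sum_{j,\pm}|Z_0(s+h_j^\pm)-Z_0(s)|^2.$$
Taking expectations and using (H),
$$\limsup_{s\to\infty}s^{-\alpha}\langle|Z(s,w)-Z_0(s)|^2\rangle\le C\Big(\delta^2+\frac{\epsilon^\alpha}{1-(1-\delta)^\alpha}\Big).$$
Let $\epsilon\to0$ and then $\delta\to0$. The limits (11) exist at $w$ and equal those at $w_0$, so Giona's law holds. Conversely, if the law holds in all frames, Section 8.1 applied to each coordinate direction gives (B).

**Theorem 5.** *(i) Let a process be diffusive in $\Sigma_0$ and in $\Sigma_{\pm\omega e}$, $\omega\ne0$. Then $D_\parallel(\pm\omega)=\gamma^{-2-\alpha}D_\parallel(0)$ if and only if (B$_e$) holds. Otherwise inequality (34) is strict.*

*(ii) Let a process be diffusive and satisfy (H) in some frame, for instance because its velocity is stationary there. Then it is diffusive in all frames and obeys eq. (4) if and only if (B) holds.*

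## 9. Discussion and implications

### 9.1 Observation 1 – Generality of Giona's law

Condition (B) holds whenever $|X(t)|^2/t^\alpha$ is uniformly integrable. This is the case if the rescaled displacement converges in law together with its second moment. Giona's law is therefore valid for every process with stationary velocity that obeys a central limit theorem with convergence of the variance. No Markov property or mixing rate is needed.

Some hypothesis beyond (B) is indispensable for the transversal law, since the vortex of Section 4.1 satisfies (B). The invariance of the product of the mass and diffusivity tensors noted in [1] is equivalent to eq. (1), and has the same range of validity.

### 9.2 Observation 2 – The limit $|w|\to1$

It was inferred in [1], from eq. (4), that diffusion fades for an observer approaching the speed of light. Theorem 4 establishes this for all normally diffusing causal processes, including those that violate eq. (4).

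The decay need not be monotone, even without drift. By Section 7.2 and Theorem 2, a transversal diffusivity can be multiplied by a factor arbitrarily close to $(1+|w|)/\gamma$. At $|w|=1/2$ this factor is $3\sqrt3/4>1$.

### 9.3 Observation 3 – Moving observers measure the tail

By eq. (27), for $n\ge1$,
$$\hat D_\parallel^{(n)}(0)=\frac{(1+\alpha)(2+\alpha)\cdots(n+\alpha)}{n+2}\int(e\cdot u)^{n+2}\,d\nu.$$
Known for all directions $e$, these numbers fix all moments in $u$ of the finite measure $|u|^4\nu$, whose support is bounded. The longitudinal diffusivities measured by slowly moving observers thus determine the distribution of $u$ under $\nu$, which is the infinite density of the process.

### 9.4 Observation 4 – Slower processes

If the rest-frame speed is at most $b<1$, then $X/b$ is causal, and its crossing point for the velocity $bw$ is $Z(s,w)/b$. The sharp interval (30) therefore holds with $F_\alpha(\pm b|\omega|)$ in place of $F_\alpha(\pm|\omega|)$. For slow processes, the relative deviation from the longitudinal law is at most of order $b|\omega|$.

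## 10. Concluding remarks

Equation (24) lists all the ways in which the diffusivity of a causal process can depend on the inertial observer. Giona's law is the case in which the bracket in eq. (24) is constant. Circulation adds a polynomial of degree at most two in $w$, which leaves the longitudinal diffusivity unchanged. Ballistic events add a term that also affects the longitudinal diffusivity, within the sharp bounds of Theorem 3.

The analysis does not cover lightlike drift, ballistic scaling ($\alpha=2$), or logarithmic corrections to the power law. The processes constructed in Section 6 are in general not stationary. Which tails can arise from a stationary velocity process is left open.
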